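\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\ol}{\overline}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Twistor lines and branch tori]{Twistor lines and branch tori of
algebraic surfaces in $\mathbb{CP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic surface in $\cp^3$ defines a multivalued orthogonal complex
structure on $S^4$. Salamon and Viaclovsky determined the twistor lines and the
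branching of this structure for quadrics. We study both in arbitrary degree $d$.
A non-singular surface that meets its conjugate in a reduced curve contains at
most $d^2/2$ twistor lines, and this is sharp for every even $d$. For $d\ge3$, at
most $5d-10$ twistor lines of a non-singular surface lie over a round 2-sphere,
and this is sharp for every $d$. The maximum number of twistor lines is 10 for
non-singular quartics and 15 for non-singular quintics. Finally, every smooth
branch surface is a torus, and every knotted torus in $S^4$ occurs up to isotopy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi:\cp^3\to S^4$ be the twistor fibration, and let $\sigma$ be the
antiholomorphic involution of $\cp^3$ that is antipodal on each fiber.

\begin{definition}
A \emph{twistor line} is a fiber of $\pi$. For an algebraic surface
$X\subset\cp^3$, we write $k(X)$ for the number of twistor lines contained in $X$.
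The \emph{conjugate} of $X$ is $\sigma X$, and $X$ is \emph{real} if $\sigma X=X$.
The \emph{ramification locus} of a non-singular $X$ is the set of points at which
$X$ is tangent to a fiber. Its image in $S^4$ is the \emph{discriminant locus}.
\end{definition}

Away from the discriminant locus, the $d$ sheets of a surface of degree $d$ are
the graphs of $d$ local orthogonal complex structures. Salamon and Viaclovsky
\cite[Theorem 1.11]{SV} described what happens for a non-singular quadric that is
not real. It contains at most two twistor lines, and if it contains none then its
discriminant locus is a smooth unknotted torus.

This raises two questions in higher degree. How many twistor lines can a surface
contain? Along which surfaces in $S^4$ can it branch?

The first question was answered for cubics by Armstrong, Povero and Salamon
\cite{APS}, who showed that the maximum is 5. To our knowledge the maximum was not
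known for any $d\ge4$. If $X$ is irreducible and not real, then B\'ezout's theorem
applied to $X\cap\sigma X$ gives $k(X)\le d^2$, see \cite{APS,AB1}. In the other
direction, Altavilla and Ballico \cite{AB1} used interpolation to find surfaces
with about $d^2/6$ twistor lines. Our first theorem improves both estimates, and
gives the exact answer in even degree under a transversality condition.

\begin{theorem}\label{tbound}
Let $X$ be a non-singular surface of degree $d\ge2$ that is not real.

(1) We have $k(X)\le d^2-2d+2$, and equality is possible only if $d\le4$.

(2) If the curve $X\cap\sigma X$ is reduced, then $k(X)\le d^2/2$.

(3) For every even $d$, the bound in (2) is attained. For every odd $d$, there is
a non-singular surface with at least $(d-1)^2/2$ twistor lines.
\end{theorem}

\begin{remark}
A surface of odd degree is never real. The twistor lines in (3) lie over a grid
cut out on a Clifford torus by its two families of Villarceau circles.
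\end{remark}

Surfaces of low degree can have more than $d^2/2$ twistor lines. The explanation
comes from gravitational lensing: twistor lines over a round 2-sphere give
solutions of a lens equation $r(\lambda)=\ol\lambda$, with $r$ rational.

\begin{theorem}\label{tsphere}
Let $d\ge3$. At most $5d-10$ twistor lines of a non-singular surface of degree $d$
lie over any given round 2-sphere in $S^4$. This bound is attained for every $d$.
\end{theorem}

\begin{remark}
The proof rests on the bound of Khavinson and Neumann \cite{KN} for the lens
equation, and on the extremal lenses of Rhie \cite{Rhie}.
\end{remark}

Together with the Hodge theory of real K3 surfaces, these results settle the first
two open degrees. We use the coordinates of Section~\ref{coords}.

\begin{theorem}\label{t45}
A non-singular quartic contains at most 10 twistor lines, and a non-singular
quintic contains at most 15. For every $c\ne0$, the surfaces
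\begin{align}
y_1(x_0^3+2x_1^3)-3y_0x_0x_1^2
+c\big(x_1(y_0^3+2y_1^3)-3x_0y_0y_1^2\big)&=0,\label{quartic}\\[4pt]
\begin{split}
x_1y_1(x_1^3+11x_0^3)-x_0y_0(x_0^3+11x_1^3)\hspace{22mm}&\\
{}+c\big(x_1y_1(y_1^3+11y_0^3)-x_0y_0(y_0^3+11y_1^3)\big)&=0
\end{split}\label{quintic}
\end{align}
are non-singular and attain these bounds.
\end{theorem}

The non-real quartics with 10 twistor lines are classified in
Proposition~\ref{classq}.

We turn to the second question. Beyond quadrics, the discriminant locus has been
computed for particular cubics by Armstrong and Salamon \cite{Arm,AS}, and general
results on its dimension and structure are given in \cite{AB2}. It is usually
singular, and we single out its smooth pieces as follows.

\begin{definition}
A \emph{smooth branch surface} of a non-singular surface $X$ is a set $\pi(R)$,
where $R$ is a connected component of the ramification locus, $R$ is a smooth real
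surface, and $\pi|_R$ is an embedding.
\end{definition}

\begin{theorem}\label{ttori}
A closed connected smooth surface in $S^4$ is isotopic to a smooth branch surface
of some non-singular algebraic surface if and only if it is a torus.
\end{theorem}

Thus the appearance of a torus in \cite{SV} reflects a fact valid in every degree,
whereas in higher degree the torus can be knotted in any way whatsoever.

\begin{remark}
Some questions remain open. We do not determine the maximum of $k(X)$ for $d\ge6$.
For real surfaces of such degrees we have nothing better than Miyaoka's bound
$2d(d-2)$ for disjoint lines \cite{Miy}. It is natural to ask whether the maximum
is $d^2/2+O(d)$. In Theorem~\ref{ttori}, other parts of the discriminant locus may
cross the torus, and we do not know whether this can always be avoided.
\end{remark}

The upper bounds come from intersection theory on $X$, applied to what is left of
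$X\cap\sigma X$ when the twistor lines are removed. Theorem~\ref{tsphere} is proved
in Section~\ref{sphere}, Theorem~\ref{tbound} in Sections~\ref{conj}
and~\ref{clifford}, and Theorem~\ref{t45} in Section~\ref{low}. The proof of
Theorem~\ref{ttori} occupies Sections~\ref{topology} and~\ref{knots}. Its main step
is to deform a given torus until its twistor lift is totally real and polynomially
convex.

\section{Twistor geometry}

This section fixes notation for standard material, see \cite{AHS,ES,SV}.

\subsection{Coordinates}\label{coords}
We use homogeneous coordinates $[x_0,x_1,y_0,y_1]$ on $\cp^3$, in which
\[
\sigma[x_0,x_1,y_0,y_1]=[-\ol y_0,-\ol y_1,\ol x_0,\ol x_1].
\]
They are the coordinates $[\xi_0,W_1,\xi_{12},W_2]$ of \cite{SV}. Write
$S^4=\C^2\cup\{\infty\}$. The twistor line over $z=(z_1,z_2)$ is
\begin{equation}\label{fiber}
L_z:\qquad x_1=z_1x_0-\ol z_2y_0,\qquad y_1=z_2x_0+\ol z_1y_0,
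\end{equation}
and the one over $\infty$ is $x_0=y_0=0$. The twistor lines are exactly the
$\sigma$-invariant lines. The orientation-preserving conformal group of $S^4$ acts
transitively on $\cp^3$ by projective maps that commute with $\sigma$.

The antilinear map of $\C^4$ defining $\sigma$ has square $-1$. It induces an
antilinear map with square $(-1)^d$ on forms of degree $d$. Hence no surface of odd
degree is real.

\subsection{Lines and round spheres}\label{lines}
Let $\ell=\{y_0=y_1=0\}$, so that $\sigma\ell=\{x_0=x_1=0\}$. We use the coordinate
$\lambda=x_1/x_0$ on $\ell$ and $\mu=y_1/y_0$ on $\sigma\ell$. Let $M_{\lambda,\mu}$
be the line joining $\lambda\in\ell$ to $\mu\in\sigma\ell$. It is a twistor line if
and only if $\mu=\ol\lambda$.

The lines $M_{\lambda,\ol\lambda}$ are the fibers over the round sphere
$\pi(\ell)=\{z_2=0\}\cup\{\infty\}$. Every round 2-sphere is conformally equivalent
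to $\pi(\ell)$, and every line that is not a twistor line is equivalent to $\ell$.

\subsection{Twistor lifts}\label{lifts}
Let $V=\ker d\pi$ be the vertical line bundle. For $q\in\cp^3$, the isomorphism
$T_q\cp^3/V_q\cong T_{\pi(q)}S^4$ defines an orthogonal complex structure $J_q$ on
$T_{\pi(q)}S^4$. If $H$ is the hyperplane class, then restriction to a fiber shows
that
\begin{equation}\label{chern}
c_1(V)=2H=c_1(T\cp^3/V).
\end{equation}

On the chart $x_0\ne0$ we use the holomorphic coordinates
\begin{equation}\label{chart}
a=\frac{y_0}{x_0},\qquad w_1=\frac{x_1}{x_0}=z_1-a\ol z_2,\qquad
w_2=\frac{y_1}{x_0}=z_2+a\ol z_1.
\end{equation}
The $(1,0)$-forms of $J_q$ are spanned by
\[
\eta_1=dz_1-a\,d\ol z_2,\qquad \eta_2=dz_2+a\,d\ol z_1.
\]
The values $a=0,\infty$ give the standard structure of $\C^2$ and its negative. A
real 2-plane is a complex line for $J_q$ if and only if $\eta_1\wedge\eta_2$ vanishes
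on it. This is a quadratic equation for $a\in\cp^1$ with two antipodal simple roots,
one for each orientation of the plane.

An oriented surface $\Sigma\subset S^4$ therefore has a \emph{twistor lift}
$R\subset\cp^3$. It consists of the points $q$ over $\Sigma$ for which
$T_{\pi(q)}\Sigma$ is a positively oriented complex line for $J_q$.

\section{Twistor lines over a round sphere}\label{sphere}

\subsection{The lens equation}
We quote the following result. The upper bound is due to Khavinson and Neumann and
the examples to Rhie. See \cite{LSL1,LSL2} for the verification of the examples and
the non-degeneracy of their solutions.

\begin{theorem}[\cite{KN,Rhie}]\label{KNR}
If $r$ is a rational function of degree $n\ge2$, then the equation
\begin{equation}\label{lens}
r(\lambda)=\ol\lambda
\end{equation}
has at most $5n-5$ solutions. For each $n\ge2$ there is an $r$ for which it has
$5n-5$ solutions, all satisfying $|r'(\lambda)|\ne1$.
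\end{theorem}

The bound holds on the whole Riemann sphere. Indeed, the solutions are the fixed
points of $\lambda\mapsto\ol{r(\lambda)}$, and after a M\"obius conjugation $\infty$
is not one of them.

\subsection{Lens surfaces}
Write $r=P/Q$, where $P,Q$ are coprime forms of degree $n\ge2$ in $x=(x_0,x_1)$. Let
$\ol P,\ol Q,\ol r$ be obtained by conjugating coefficients, and set
\[
F_r=y_1Q(x)-y_0P(x),\qquad F_r^\dagger=x_1\ol Q(y)-x_0\ol P(y).
\]
In $\ell\times\sigma\ell$ these forms define the smooth irreducible curves
\[
\Gamma_r=\{\mu=r(\lambda)\},\qquad \Gamma_r^\dagger=\{\lambda=\ol r(\mu)\}.
\]
They have bidegrees $(n,1)$ and $(1,n)$, so $\Gamma_r\cdot\Gamma_r^\dagger=n^2+1$.
For $c\ne0$, define a surface of degree $n+1$ by
\[
X_{r,c}=\{F_r+cF_r^\dagger=0\}\subset\cp^3.
\]
The surfaces with many skew lines found by Rams \cite{Rams} have a similar shape.

\begin{lemma}\label{lenssurf}
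The surface $X_{r,c}$ contains the twistor line $M_{\lambda,\ol\lambda}$ for every
solution $\lambda$ of \eqref{lens}. It is non-singular if $\Gamma_r$ and
$\Gamma_r^\dagger$ are transverse.
\end{lemma}

\begin{proof}
If $\lambda$ solves \eqref{lens}, then $(\lambda,\ol\lambda)$ lies on both curves, so
both forms vanish on $M_{\lambda,\ol\lambda}$.

Along $\ell$ we have $dF_r\ne0$ and $dF_r^\dagger=0$, and along $\sigma\ell$ the
reverse holds. Elsewhere we can use local coordinates $(\lambda,\mu,\tau)$, where
$\tau\in\C^*$ parametrizes $M_{\lambda,\mu}$. The equation of the surface becomes
\[
\phi(\lambda,\mu)+c\,\tau^{n-1}\psi(\lambda,\mu)=0,
\]
where $\phi,\psi$ are local equations of $\Gamma_r,\Gamma_r^\dagger$. At a singular
point, the $\tau$-derivative gives $\psi=0$. Then $\phi=0$ and
$d\phi+c\tau^{n-1}d\psi=0$, so the two curves are tangent.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{tsphere})]
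We may assume that the sphere is $\pi(\ell)$. If $\ell\not\subset X$, then at most
$d\le5d-10$ twistor lines of $X$ meet $\ell$. If $\ell\subset X$, the equation of $X$
has the form
\begin{equation}\label{expand}
y_1Q(x)-y_0P(x)+(\text{terms of degree at least 2 in }y)=0.
\end{equation}
The forms $P,Q$ have degree $d-1$, and they have no common zero because $X$ is
non-singular along $\ell$. So $r=P/Q$ has degree $d-1\ge2$. If
$M_{\lambda,\mu}\subset X$, then the part of \eqref{expand} that is linear in $y$
vanishes on this line, so $\mu=r(\lambda)$. Twistor lines of $X$ over $\pi(\ell)$
thus give solutions of \eqref{lens}, and there are at most $5(d-1)-5$ of them.

For sharpness, let $n=d-1$ and take $r$ as in the second part of Theorem~\ref{KNR}.
The solutions are non-degenerate, so they persist when $r$ is perturbed. The space
of rational functions of degree $n$ is connected. Tangency of $\Gamma_r$ and
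$\Gamma_r^\dagger$ defines a real algebraic subset of it, which does not contain
$r=\lambda^n$ and is therefore nowhere dense. After a perturbation,
Lemma~\ref{lenssurf} applies.
\end{proof}

\section{The conjugate surface}\label{conj}

In this section $X$ is non-singular of degree $d\ge2$, and is not real.

\subsection{The residual curve}
The twistor lines $L_1,\dots,L_k$ of $X$ also lie on $\sigma X$. We may therefore
write the divisor cut on $X$ by $\sigma X$ as
\[
L_1+\dots+L_k+C\in|dH|,
\]
with $C$ effective. As a cycle in $\cp^3$, $C$ is $\sigma$-invariant.

On $X$ we have $H^2=d$ and $K_X=(d-4)H$. The lines are disjoint, and adjunction
gives $L_i^2=2-d$. Hence
\begin{equation}\label{numbers}
\deg C=d^2-k,\qquad C\cdot L_i=2d-2,\qquad C^2=d^3-(3d-2)k.
\end{equation}

\begin{lemma}\label{nef}
Let $\Gamma\subset X$ be an irreducible curve.

(1) We have $(H-L_i)\cdot\Gamma\ge0$. If equality holds, then $\Gamma\ne L_i$ and
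$\Gamma$ lies in a plane containing $L_i$.

(2) Suppose that $d\ge3$, $k\ge2$, and that equality holds for every $i$. Then
$\Gamma$ is a line meeting every $L_i$, and $k\le5d-10$.
\end{lemma}

\begin{proof}
The planes through $L_i$ cut out a residual pencil in $|H-L_i|$. It has no base
point: a residual curve passes through a point of $L_i$ only if its plane is the
tangent plane at that point. Thus $H-L_i$ is nef, and has degree zero only on
components of members of the pencil. Since $(H-L_i)\cdot L_i=d-1>0$, this proves (1).

A curve that is coplanar with each of two skew lines lies in two distinct planes,
and so is a line. In (2) this line meets every $L_i$, and is therefore not a twistor
line. All the $L_i$ lie over the round sphere $\pi(\Gamma)$, and
Theorem~\ref{tsphere} applies.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof (of Theorem \ref{tbound}, parts (1) and (2))]
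We may assume $k\ge1$. By \eqref{numbers} and Lemma~\ref{nef},
\begin{equation}\label{defect}
0\le(H-L_i)\cdot C=d^2-2d+2-k.
\end{equation}
Suppose that equality holds and $d\ge3$. Then $\deg C=2d-2>0$, and
Lemma~\ref{nef}(2) applies to any component of $C$. It gives $d^2-2d+2\le5d-10$,
that is, $(d-3)(d-4)\le0$. This proves (1).

By adjunction, an irreducible curve $\Gamma\subset X$ of degree $e$ satisfies
\[
\Gamma^2\ge-2-(d-4)e\ge-(d-2)e.
\]
If $C$ is reduced, it follows that $C^2\ge-(d-2)\deg C$. By \eqref{numbers},
\[
d^3-(3d-2)k\ge-(d-2)(d^2-k).
\]
This rearranges to $4(d-1)k\le2d^2(d-1)$, which is (2).
\end{proof}

\begin{remark}
For $d=3$ we recover from \cite{APS} the bound $k\le5$, and the fact that five
twistor lines on a cubic lie over a round sphere. For $3\le d\le7$ we have
$5d-10>d^2/2$, so the hypothesis in (2) cannot simply be dropped.
\end{remark}

\section{Quartics and quintics}\label{low}

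\subsection{Real quartics}
A real surface has no residual curve. For quartics we use instead the standard
description of the cohomology of a real K3 surface, see \cite{Nik}.

\begin{proposition}\label{realq}
A non-singular real quartic contains at most 10 twistor lines.
\end{proposition}

\begin{proof}
The involution $\sigma$ acts freely on the K3 surface $X$ and preserves its
orientation. By the Lefschetz formula, its trace on $H^2(X,\R)\cong\R^{22}$ is $-2$.
The $(-1)$-eigenspace $E$ therefore has dimension 12.

Scale a non-zero holomorphic 2-form $\Omega$ so that $\sigma^*\Omega=\ol\Omega$. The
classes $H$ and $[\operatorname{Im}\Omega]$ span a positive definite plane in $E$.
Since $\sigma$ reverses the orientation of a twistor line, the class of such a line
also lies in $E$. These classes are mutually orthogonal with square $-2$, so they
span a negative definite subspace of dimension $k(X)$. Hence $k(X)\le10$.
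\end{proof}

\subsection{Quintics}

\begin{proposition}\label{no16}
A non-singular quintic contains at most 15 twistor lines.
\end{proposition}

\begin{proof}
A quintic is not real, so Theorem~\ref{tbound}(1) gives $k\le16$. Suppose $k=16$.
Then $\deg C=9$, $C\cdot L_i=8$, and $(H-L_i)\cdot C=1$ for all $i$.

Since $C$ is $\sigma$-invariant of odd degree, it has a $\sigma$-invariant
irreducible component $\Gamma$. We claim that $(H-L_i)\cdot\Gamma\ge1$ for every $i$.
Otherwise $\Gamma\ne L_i$ lies in a plane $\Pi\supset L_i$. No plane is real, so
$\Gamma\subset\Pi\cap\sigma\Pi=L_i$, a contradiction.

It follows that $\Gamma$ has multiplicity one in $C$, and that any other component
has degree zero on every $H-L_i$. By Lemma~\ref{nef}(2), there is no other component.
So $C=\Gamma$ is irreducible of degree 9.

A quadric through $L_1,L_2,L_3$ cuts on $X$ a residual effective divisor
$D\in|2H-L_1-L_2-L_3|$ of degree 7. But $D\cdot\Gamma=18-24<0$, so $\Gamma$ is a
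component of $D$. This is impossible because $9>7$.
\end{proof}

\subsection{Extremal surfaces}

\begin{proof}[Proof (of Theorem \ref{t45})]
The upper bounds follow from Theorem~\ref{tbound}(1) and
Propositions~\ref{realq} and~\ref{no16}. The surfaces \eqref{quartic} and
\eqref{quintic} are the surfaces $X_{r,c}$ for
\[
r_3(\lambda)=\frac{3\lambda^2}{2\lambda^3+1},\qquad
r_4(\lambda)=\frac{11\lambda^3+1}{\lambda^4+11\lambda}.
\]
Both functions satisfy $r(\zeta\lambda)=\ol\zeta\,r(\lambda)$ when $\zeta^3=1$. Each
non-zero real root of $r(\lambda)=\lambda$ thus yields three solutions of
\eqref{lens}.

For $r_3$, the equation $r(\lambda)=\lambda$ is
\[
\lambda(\lambda-1)(2\lambda^2+2\lambda-1)=0.
\]
We obtain $1+3\cdot3=10$ solutions of \eqref{lens}, hence 10 distinct points of
$\Gamma_r\cap\Gamma_r^\dagger$.

For $r_4$, it is
\[
(\lambda-1)(\lambda^2-3\lambda+1)(\lambda^2+4\lambda+1)=0.
\]
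We obtain 15 solutions. Together with $(0,\infty)$ and $(\infty,0)$, they give 17
distinct points of $\Gamma_r\cap\Gamma_r^\dagger$.

In each case the number of distinct points equals the intersection number $n^2+1$.
The curves are therefore transverse, and Lemma~\ref{lenssurf} completes the proof.
\end{proof}

\begin{proposition}\label{classq}
Let $X$ be a non-singular quartic that is not real and has 10 twistor lines. Then
$X$ is conformally equivalent to some $X_{r,c}$, where $r$ has degree 3 and
\eqref{lens} has 10 solutions.
\end{proposition}

\begin{proof}
Equality holds in \eqref{defect}. By Lemma~\ref{nef}(2), we may assume that all ten
lines meet $\ell$, and hence also $\sigma\ell$. Both $\ell$ and $\sigma\ell$ then lie
in $X$. The equation of $X$ is thus $f_1+f_2+f_3=0$, where $f_i$ has bidegree
$(4-i,i)$ in $(x,y)$. As in \eqref{expand}, $f_1=F_r$ with $\deg r=3$.

Each $f_i$ vanishes at the ten points of $\Gamma_r\cap\Gamma_r^\dagger$ given by the
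twistor lines. A form of bidegree $(2,2)$ has degree $8<10$ on $\Gamma_r$, so $f_2$
is divisible by $F_r$, and must be zero. A form of bidegree $(1,3)$ has degree
$6<10$ on $\Gamma_r^\dagger$, so $f_3=cF_r^\dagger$. Finally $c\ne0$, because $X$ is
non-singular along $\sigma\ell$.
\end{proof}

\section{Twistor lines over a Clifford torus}\label{clifford}

\subsection{Two families of real quadrics}
For $\alpha,\beta$ on the unit circle, set
\[
Q_\alpha=2x_1y_1-\alpha x_0^2+\alpha^{-1}y_0^2,\qquad
Q'_\beta=2x_0y_0+\beta x_1^2-\beta^{-1}y_1^2.
\]
These forms define non-singular real quadrics, which we denote by the same symbols.

\begin{lemma}\label{four}
The curve $Q_\alpha\cap Q'_\beta$ consists of four distinct lines, two of which are
twistor lines.
\end{lemma}

\begin{proof}
Let $z$ lie on the torus $|z_1|^2=|z_2|^2=1/2$. Inverting \eqref{fiber} gives
$x_0=\ol z_1x_1+\ol z_2y_1$ and $y_0=-z_2x_1+z_1y_1$. On $L_z$ we therefore have
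\[
x_1y_1=z_1z_2x_0^2-\ol z_1\ol z_2y_0^2,\qquad
x_0y_0=-\ol z_1z_2x_1^2+z_1\ol z_2y_1^2.
\]
So $L_z\subset Q_\alpha\cap Q'_\beta$ when $\alpha=2z_1z_2$ and $\beta=2\ol z_1z_2$.
These equations have two solutions $\pm z$ on the torus.

The lines $L_{\pm z}$ belong to one ruling of $Q_\alpha$. The rest of the
intersection is a $\sigma$-invariant divisor made of two lines of the other ruling.
A line of that ruling meets $L_z$, so it is not $\sigma$-invariant. The two lines are
therefore exchanged by $\sigma$, and are distinct.
\end{proof}

\subsection{The extremal pencil}

\begin{proof}[Proof (of Theorem \ref{tbound}, part (3))]
Fix $m\ge1$ and distinct $\alpha_1,\dots,\alpha_m$. Let $\Delta$ be the union of the
curves $Q_{\alpha_i}\cap Q_{\alpha_j}$ with $i\ne j$. The only points lying on more
than two of the quadrics $Q'_\beta$ are $[1,0,0,0]$ and $[0,0,1,0]$, and these lie
on no $Q_\alpha$. We can thus choose distinct $\beta_1,\dots,\beta_m$ one after
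another so that the sets $\Delta\cap Q'_{\beta_j}$ are finite and pairwise disjoint.

Put
\[
F=\prod_iQ_{\alpha_i},\qquad G=\prod_jQ'_{\beta_j},\qquad B=\{F=G=0\}.
\]
No point lies on two quadrics from each family, so $dF$ and $dG$ never vanish
together on $B$. Also, no line belongs to two of the curves
$Q_{\alpha_i}\cap Q'_{\beta_j}$. Such a line would lie on two quadrics of one family
and one of the other, and it would meet a second quadric of the latter family.

By Lemma~\ref{four}, the complete intersection $B$ consists of $4m^2$ distinct lines,
of which $2m^2$ are twistor lines. In particular $B$ is reduced, and $dF,dG$ are
linearly independent on $B$ outside a finite set.

Let $d=2m$ and $X_c=\{F+cG=0\}$. For general $c$, this surface is non-singular off
$B$ by Bertini's theorem, and along $B$ by what we have just shown. We have
$\sigma X_c=X_{\ol c}$. Hence $X_c\cap\sigma X_c=B$ when $c\notin\R$, and
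$k(X_c)=2m^2=d^2/2$.

For $d=2m+1$, take $X=\{AF+A'G=0\}$ with $A,A'$ general linear forms. It contains $B$
and is non-singular off $B$. A singularity at a given smooth point of $B$ imposes two
linear conditions on $(A,A')$. A singularity at one of the finitely many singular
points of $B$ imposes one. So the general $X$ is non-singular, and
$k(X)\ge(d-1)^2/2$.
\end{proof}

\section{Topology of branch surfaces}\label{topology}

Let $Y$ be a locally closed complex surface in $\cp^3$, with normal bundle $N_Y$. Its
ramification locus is the zero set of the natural smooth section $s$ of
$\operatorname{Hom}(V|_Y,N_Y)$. Recall that a real surface in a complex manifold is
\emph{totally real} if none of its tangent planes is a complex line.

\begin{lemma}\label{fold}
Let $R\subset Y$ be a smooth real surface on which $s=0$ and $\pi$ is an immersion.
Then $R$ is totally real, and $s$ vanishes transversally along $R$.
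\end{lemma}

\begin{proof}
By a conformal transformation, we may place a given point $q\in R$ at the origin of
the chart \eqref{chart}. Let $h$ be a local equation of $Y$, and write $h_a,h_1,h_2$
for its partial derivatives. The fibers have tangent vector $(1,-\ol z_2,\ol z_1)$, so
\[
s=h_a-\ol z_2h_1+\ol z_1h_2.
\]
At the origin $h_a=0$ and $dz_j=dw_j$. Thus $T_qY=\{h_1dw_1+h_2dw_2=0\}$, and on this
space
\[
ds=\theta+\ol t,\qquad\text{where}\quad \theta=dh_a,\quad
t=\ol h_2\,dw_1-\ol h_1\,dw_2.
\]
The forms $\theta$ and $t$ are complex linear, and $\ker t=V_q$. Since
$T_qR\cap V_q=0$, the form $t$ maps $T_qR$ isomorphically onto $\C$. Moreover
$\theta+\ol t=0$ on $T_qR$.

If $T_qR$ were a complex line, then the linear and antilinear parts of $\theta+\ol t$
would both vanish on it. This contradicts $t|_{T_qR}\ne0$.

If $ds$ were not surjective, we would have $\operatorname{Re}(\kappa\,ds)=0$ on $T_qY$
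for some $\kappa\ne0$. This gives $\kappa\theta+\ol\kappa t=0$, so
$ds=\ol t-(\ol\kappa/\kappa)t$. But this does not vanish identically on $T_qR$.
\end{proof}

\begin{proposition}\label{istorus}
Every smooth branch surface is a torus.
\end{proposition}

\begin{proof}
Let $\Sigma=\pi(R)$ be a smooth branch surface of $X$. Along $R$ we have
$TX=TR\oplus V$. Hence $T\Sigma\cong TX/V$ is a complex line for $J_q$ at each
$q\in R$. This orients $\Sigma$, and $R$ is its twistor lift.

Along $R$, the bundle $T\cp^3/V$ is the sum of the complex line bundles $T\Sigma$ and
$N\Sigma$. The normal bundle $N\Sigma$ has degree zero, because $\Sigma$ is an
embedded oriented surface in $S^4$. By \eqref{chern}, $\deg V|_R=\chi(\Sigma)$. Since
$V|_R$ is the oriented normal bundle of $R$ in $X$, we get $R\cdot R=\chi(\Sigma)$.

On the other hand, $R$ is totally real by Lemma~\ref{fold}. Multiplication by $i$ is
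then an orientation-reversing isomorphism from $TR$ to the normal bundle, so
$R\cdot R=-\chi(\Sigma)$. Therefore $\chi(\Sigma)=0$.
\end{proof}

\begin{corollary}
If every component of the ramification locus of a non-singular surface $X$ gives a
smooth branch surface, then $X$ is a quadric.
\end{corollary}

\begin{proof}
The section $s$ is transverse, and its zero set is a disjoint union of surfaces of
self-intersection zero. Its Euler class is $(d-2)H$, so $d(d-2)^2=0$.
\end{proof}

\section{Knotted branch tori}\label{knots}

Let $T^2$ be the unit torus in $(\C^*)^2$, with coordinates $u_j=e^{it_j}$. Let
$U=\C^*\times\C^2$ be the part of the chart \eqref{chart} where $a\ne0$. Its
coordinate ring is $\C[U]=\C[a^{\pm1},w_1,w_2]$.

Call an embedding $f:T^2\to\C^2$ \emph{admissible} if its twistor lift lies in $U$ and
is totally real. This is an open condition in the $C^2$ topology.

\subsection{Totally real lifts}

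\begin{lemma}\label{admiss}
Every embedded torus in $S^4$ is isotopic to the image of an admissible embedding.
\end{lemma}

\begin{proof}
We may assume that the torus avoids $\infty$. By a theorem of Forstneri\v c
\cite{For}, every embedded torus in $\C^2$ is isotopic to a totally real one. If $f$
parametrizes such a torus, then its twistor lift avoids $a=0,\infty$, and so lies in
$U$.

To make the lift totally real we add a small spiral, in the manner of Nash. The
normal bundle of $f$ is trivial. Choose an orthonormal frame $\nu_1,\nu_2$ for it, and
put
\[
f_n=f+n^{-3/2}\nu,\qquad \nu=\cos(nt_1)\,\nu_1+\sin(nt_1)\,\nu_2.
\]
Then $f_n\to f$ in $C^1$. For large $n$, the map $f_n$ is an embedding isotopic to
$f$, and its lift lies in $U$. The derivatives $\partial_1\partial_2f_n$ and
$\partial_2^2f_n$ stay bounded, while $\partial_1^2f_n=-n^{1/2}\nu+O(1)$.

The coordinate $a_n$ of the lift is a simple root of
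\[
(\eta_1\wedge\eta_2)(\partial_1f_n,\partial_2f_n)=0.
\]
A unit normal vector does not lie in the complex line spanned by $\partial_2f$. So
$(\eta_1\wedge\eta_2)(\nu,\partial_2f_n)$ is bounded away from zero for large $n$.
Implicit differentiation now shows that $|\partial_1a_n|\to\infty$ uniformly, while
$|\partial_2a_n|$ stays bounded.

Suppose that a tangent plane of the lift is a complex line. Both $da$ and $d\pi$ are
complex linear on it, so
\[
|\partial_1a_n|\,/\,|\partial_1f_n|=|\partial_2a_n|\,/\,|\partial_2f_n|.
\]
This is impossible for large $n$.
\end{proof}

\subsection{Polynomial convexity}
A generic totally real surface in $\C^3$ is polynomially convex \cite{For2}. Twistor
lifts are not generic, so we need a separate argument.

\begin{proposition}\label{convex}
Every admissible embedding can be approximated in $C^2$ by a real analytic admissible
embedding whose twistor lift $R$ is convex with respect to $\C[U]$.
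\end{proposition}

\begin{proof}
For a Laurent polynomial $p$ in $u_1,u_2$, let $p^*$ be the Laurent polynomial that
equals $\ol p$ on $T^2$. Let $\mathcal P$ be the space of pairs $p=(p_1,p_2)$ of
Laurent polynomials with exponents in $[-D,D]^2$. For a large $D\ge2$, the given
embedding is $C^2$-close to an element of $\mathcal P$. Fix $M>2D$ and a small
$\varepsilon>0$, and set
\[
f=(f_1,f_2)=(p_1+\varepsilon b,\;p_2),\qquad
b=(u_1^M+u_1^{-M})+i(u_2^M+u_2^{-M}).
\]
For $p$ in a small ball $\mathcal B\subset\mathcal P$, the map $f$ is admissible and
close to the given embedding. Let $a(u)$, $u\in T^2$, be the first coordinate of its
lift.

\smallskip
\emph{Step 1: a finite map.} Define $\Phi:(\C^*)^2\times\C^*\to U$ by
\[
\Phi(u,a)=\big(a,\;f_1(u)-af_2^*(u),\;f_2(u)+af_1^*(u)\big).
\]
It maps $\tilde R=\{(u,a(u)):u\in T^2\}$ diffeomorphically onto $R$.

We claim that $\Phi$ is proper. Put $\rho=\max_j|u_j|^{\pm1}$. On the preimage of a
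compact set, $a^{\pm1}$ is bounded and
\[
|f_1|+|f_1^*|=O\big(1+|f_2|+|f_2^*|\big)=O(\rho^{2D}).
\]
Hence $|b|+|b^*|=O(\rho^{2D})$ there. But $|b|+|b^*|\ge\max|b\pm b^*|\ge2(\rho^M-1)$,
so $\rho$ is bounded. This proves the claim. As a proper morphism of affine varieties,
$\Phi$ is finite.

Let $Z$ be the critical locus of $\Phi$, with its reduced structure. For $u\in T^2$,
the Jacobian of $\Phi$ is a non-zero multiple of
$(\eta_1\wedge\eta_2)(\partial_1f,\partial_2f)$, of which $a(u)$ is a simple root. Near
$\tilde R$, therefore, $Z$ is the graph of the holomorphic extension of $a(u)$. Since
$R$ is totally real, $\Phi|_Z$ is an immersion along $\tilde R$.

\smallskip
\emph{Step 2: general position.} Let $E\subset R$ be the set of points with more than
one preimage in $Z$. We claim that $E$ is finite for general $p\in\mathcal B$.

Given $v\in T^2$, put $a_0=a(v)$ and
\[
g=(f_1-a_0f_2^*,\;f_2+a_0f_1^*).
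\]
The point of $R$ over $f(v)$ belongs to $E$ exactly when there is $u\in(\C^*)^2$ with
\begin{equation}\label{bad}
u\ne v,\qquad g(u)=g(v),\qquad \det dg(u)=0.
\end{equation}

Fix $u\ne v$ and the 1-jet of $p$ at $v$. This fixes $a_0$ and $g(v)$. The real linear
map $p\mapsto(p_1-a_0p_2^*,\;p_2+a_0p_1^*)$ is an automorphism of $\mathcal P$. Since
$v\in T^2$, it preserves the subspace of pairs with vanishing 1-jet at $v$. Since
$D\ge2$, elements of this subspace have arbitrary 1-jet at $u$. The equations
\eqref{bad} therefore impose real codimension 6 on $p$.

The pairs $(v,u)$ form a manifold of real dimension 6. So the semialgebraic set of
triples $(p,v,u)$ satisfying \eqref{bad} has dimension at most $\dim_\R\mathcal P$. Its
fiber over a general $p$ is finite, as claimed. Fix such a $p$.

\smallskip
\emph{Step 3: approximation.} Let $\mathcal A$ be the closure of $\C[U]|_R$ in the
algebra $C(R)$ of continuous functions. By Step 1, the cokernel of $\C[U]\to\C[Z]$ is
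a finitely generated $\C[U]$-module.

Let $q\in R\setminus E$. The fiber of $\Phi|_Z$ over $q$ is a single point, at which
$Z$ is smooth and $\Phi|_Z$ is an immersion. By Nakayama's lemma, the cokernel is
annihilated by some $\varphi\in\C[U]$ with $\varphi(q)\ne0$.

Identify $R$ with $T^2$. For every Laurent monomial $u^\gamma$, the function
$\varphi u^\gamma$ is then the restriction to $R$ of an element of $\C[U]$. These
monomials span a dense subspace of $C(T^2)$, so $\varphi\,C(R)\subset\mathcal A$.

Letting $q$ vary and using a partition of unity, we see that $\mathcal A$ contains all
functions vanishing near $E$. Being closed, it contains all functions vanishing on $E$.
Polynomials take arbitrary values on the finite set $E$, so $\mathcal A=C(R)$.

Evaluation at a point of the $\C[U]$-hull of $R$ is a character of $\mathcal A=C(R)$.
It is thus evaluation at a point of $R$, and the hull equals $R$.
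\end{proof}

\subsection{Algebraic approximation}

\begin{proof}[Proof (of Theorem \ref{ttori})]
Necessity is Proposition~\ref{istorus}. Conversely, let $\Sigma$ be an embedded torus.
By Lemma~\ref{admiss} and Proposition~\ref{convex}, we may assume that its twistor lift
$R\subset U$ is real analytic, totally real and convex with respect to $\C[U]$.

The parametrization of $R$ extends to a holomorphic embedding $\iota$ of a neighborhood
of $T^2$ in $(\C^*)^2$. Let $Y$ be its image. For $q\in R$ we have
$T_qY=T_qR\oplus iT_qR$. The complex linear map $d\pi$ sends this space onto the complex
line $T_{\pi(q)}\Sigma$, so $V_q\subset T_qY$. Thus $s=0$ on $R$, and by
Lemma~\ref{fold} it vanishes transversally there.

The bundles $TY|_R\cong TR\otimes\C$ and $TU$ are trivial, hence so is $N_Y|_R$. Choose
a real analytic vector field $e$ along $R$ that is transverse to $Y$, and extend it
holomorphically. The map $(u,\tau)\mapsto\iota(u)+\tau e(u)$ is biholomorphic near
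$T^2\times\{0\}$. So $h=\tau$ is a holomorphic defining function for $Y$ on a
neighborhood of $R$ in $U$.

Near $R$, the equations
\begin{equation}\label{system}
h=0,\qquad h_a-\ol z_2h_1+\ol z_1h_2=0
\end{equation}
cut out $R$ transversally. By the Oka--Weil theorem \cite{Stout}, $h$ is a uniform limit
of elements of $\C[U]$ on a fixed smaller neighborhood of $R$. On a still smaller one,
all derivatives converge too.

Take such an approximation, clear the powers of $a$, and homogenize. After a small change
of coefficients we obtain the equation of a non-singular surface $X\subset\cp^3$, which
near $R$ has a defining function close to $h$. A transverse compact solution set of
\eqref{system} persists under this perturbation. The ramification locus of $X$ therefore
has a connected component $R'$ that is a torus $C^1$-close to $R$. The map $\pi|_{R'}$ is
an embedding, and $\pi(R')$ is isotopic to $\Sigma$.
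\end{proof}

\end{document}
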